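\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\inter}[1]{{#1}^\circ}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ball}{\overline{B}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\Non}{\mathcal{N}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Sharp rates in Thompson geometries]{Sharp rates for Krasnoselskii--Mann iterates and bounded fixed point sets in Thompson geometries}
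\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Krasnoselskii--Mann iterates of Thompson metric nonexpansive maps on normal cones. Without any compactness assumption, we show that an iteration of diameter $\Delta$ with step sizes $\alpha_k$ has residual at most $(e^\Delta-1)/\sqrt{\pi\sum_{k\le n}\alpha_k(1-\alpha_k)}$, and that the factor $e^\Delta-1$ is optimal for every $\Delta$. This extends a convergence theorem of Lins to the largest possible class of step sizes. For a constant step size, we find the exact asymptotics of the worst-case residual, which turn out to be linear in $\Delta$. We also characterize the condensing nonexpansive maps whose fixed point set is nonempty and bounded, without assuming that they preserve order. This answers a question of Lins.
\end{abstract}

\maketitle

\section{Introduction}

Thompson's metric $d_T$ makes the interior $\inter{C}$ of a normal, closed cone $C$ into a complete metric space \cite{Thompson63}. Suppose that $f:\inter{C}\to\inter{C}$ is nonexpansive for this metric. Given $x_0\in\inter{C}$ and step sizes $\alpha_n\in[0,1]$, the \emph{Krasnoselskii--Mann iterates} \cite{Krasnoselskii55,Mann53} of $f$ are
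\begin{equation}\label{KM}
x_n=(1-\alpha_n)x_{n-1}+\alpha_nf(x_{n-1}),\qquad n\ge1.
\end{equation}
We call $d_T(x_n,f(x_n))$ the \emph{residual} and write $S_n=\sum_{k=1}^n\alpha_k(1-\alpha_k)$.

Much is known about \eqref{KM} when $f$ is nonexpansive for a norm. Convergence under compactness assumptions is due to Ishikawa \cite{Ishikawa76} and to Edelstein and O'Brien \cite{EdOB78}. On a convex set of diameter $\Delta$ one has $\|x_n-f(x_n)\|\le\Delta/\sqrt{\pi S_n}$. Baillon and Bruck \cite{BaBr96} proved this for constant steps, and Cominetti, Soto and Vaisman \cite{CSV14} proved it in general. Bravo and Cominetti \cite{BrCo18} showed that the constant is optimal, and Foglia and Colao \cite{FoCo25} carried the argument of \cite{CSV14} over to CAT(0) spaces. These estimates use the convexity of the metric along the segments where the averaging takes place. Thompson's metric lacks this property even on $(0,\infty)$, where $d_T(1,x)=|\log x|$.

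Nevertheless, Lins \cite[Theorem 3.1]{Lins23} proved that \eqref{KM} converges in Thompson's metric if the step size is a constant in $(0,1)$ and $f$ is condensing and has a fixed point. His proof examines a compact omega limit set. It gives no rate, and it does not apply to varying steps or in the absence of compactness.

In Section \ref{sec:KM} we bound the residual by $(e^\Delta-1)/\sqrt{\pi S_n}$ for every cone, map and sequence of steps (Theorem \ref{thm:rate}). It follows that Lins's theorem holds whenever $S_n\to\infty$, and for no other step sizes. Theorem \ref{thm:convergence} also identifies exactly the maps for which the convergence is uniform on bounded sets. One might expect that $e^\Delta-1$ can be replaced by $\Delta$, as in normed spaces. Theorem \ref{thm:sharp} shows that it cannot be lowered at all, even on the standard cones $\R^d_{\ge0}$.

Section \ref{sec:constant} treats a constant step size $\alpha$, which is the case considered in \cite{Lins23}. Here the exponential factor disappears. Theorem \ref{thm:constant} gives an explicit bound that is linear in $\Delta$, and it determines the worst-case residual up to a factor $1+o(1)$ for every $\alpha$ and $\Delta$.

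For order-preserving maps, Lins \cite[Theorem 4.1]{Lins23} characterized when the fixed point set is nonempty and bounded. On the standard cone, the illumination criterion of Lemmens, Lins and Nussbaum \cite{LLN18} does this for all nonexpansive maps, and Lins asked for such conditions on other cones \cite[Remark 4.8]{Lins23}. In Section \ref{sec:bounded} we use the results of Section \ref{sec:KM} to give them on every normal cone, for a class of maps that includes all condensing maps. Section \ref{sec:matrix} makes the conditions explicit for positive definite matrices.

\section{Preliminaries}

Throughout, $C$ is a normal, closed cone with nonempty interior in a real Banach space $X$, and $f:\inter{C}\to\inter{C}$ is nonexpansive with fixed point set $\Fix(f)$. The words \emph{bounded} and \emph{nonexpansive} refer to $d_T$. We write $r_+=\max\{r,0\}$.

\subsection{Cones and Thompson's metric}
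We write $x\le y$ if $y-x\in C$, and $x\ll y$ if $y-x\in\inter{C}$. Normality means that $0\le x\le y$ forces $\|x\|$ to be at most a fixed multiple of $\|y\|$. The letter $\phi$ always denotes a nonzero element of the dual cone $C^*$. For $x\in C$ and $y\in\inter{C}$, let
$$M(x/y)=\inf\{b>0:x\le by\}=\sup_\phi\frac{\phi(x)}{\phi(y)};$$
see \cite[Lemma 2.2]{LLNW18} for the second equality. Thompson's metric on $\inter{C}$ is
\begin{equation}\label{dT}
d_T(x,y)=\log\max\{M(x/y),M(y/x)\}=\sup_\phi|\log\phi(x)-\log\phi(y)|.
\end{equation}
It induces the norm topology. The closed ball $\ball_R(x)$ is the order interval $[e^{-R}x,e^Rx]$. Directly from the definition, $x\mapsto sx+\xi$ is nonexpansive for $s>0$ and $\xi\in C$, and
\begin{equation}\label{quasi}
d_T\big((1-t)x+ty,\,(1-t)x'+ty'\big)\le\max\{d_T(x,x'),d_T(y,y')\},\qquad 0\le t\le1.
\end{equation}
Hence each map $g=(1-t)\id+tf$ is nonexpansive and satisfies $d_T(x,g(x))\le d_T(x,f(x))$. In particular, $d_T(x_n,p)$ is nonincreasing for every $p\in\Fix(f)$.

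We say that the iteration \eqref{KM} has \emph{diameter at most $\Delta$} if the set $\{x_k,f(x_k):k\ge0\}$ does. Such a $\Delta>0$ exists whenever $(x_n)$ is bounded. If $p\in\Fix(f)$, then the diameter is at most $2d_T(x_0,p)$.

\subsection{Compactness conditions}
Let $\gamma$ and $\tau$ be Kuratowski's measures of noncompactness for the norm and for $d_T$. A map is \emph{$\gamma$-condensing} if it strictly decreases $\gamma$ on each bounded set where $\gamma$ is positive, and \emph{$\tau$-condensing} is defined likewise. An \emph{approximate fixed point sequence} is a bounded sequence $(z_n)$ with $d_T(z_n,f(z_n))\to0$. Adapting a term of Petryshyn \cite{Petryshyn66}, we call $f$ \emph{demicompact} if every such sequence has a convergent subsequence. The limit is then a fixed point. In finite dimensions every $f$ is demicompact.

\begin{lemma}\label{lem:demi}
If some iterate $f^k$ is $\gamma$- or $\tau$-condensing, then $f$ is demicompact.
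\end{lemma}

\begin{proof}
For an approximate fixed point sequence we have $d_T(z_n,f^k(z_n))\le k\,d_T(z_n,f(z_n))\to0$, and so $\|z_n-f^k(z_n)\|\to0$ by normality. Since $\gamma$ and $\tau$ ignore finite sets, each takes the same value on $\{z_n\}$ and on $\{f^k(z_n)\}$. One of these values must be zero, so $\{z_n\}$ has compact closure.
\end{proof}

\subsection{A recursion from normed spaces}
Set $\alpha_0=1$ and $\pi_k^n=\alpha_k\prod_{j=k+1}^n(1-\alpha_j)$ for $0\le k\le n$. These weights sum to one. With $y_0=x_0$ and $y_k=f(x_{k-1})$, we have
\begin{equation}\label{average}
x_m=\sum_{j=0}^m\pi_j^my_j,\qquad x_n=\Big(1-\sum_{k=m+1}^n\pi_k^n\Big)x_m+\sum_{k=m+1}^n\pi_k^ny_k\quad(m\le n).
\end{equation}
We will use the following numerical inequality.

\begin{proposition}[{\cite[Section 2]{CSV14}}]\label{prop:CSV}
Let $c_{-1,n}=1$ for $n\ge0$, and let
$$c_{m,n}=\sum_{j=0}^m\sum_{k=m+1}^n\pi_j^m\pi_k^nc_{j-1,k-1}\qquad(0\le m\le n).$$
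Then $\sum_{j=0}^n\pi_j^nc_{j-1,n}\le1/\sqrt{\pi S_n}$ whenever $S_n>0$.
\end{proposition}

\section{Krasnoselskii--Mann iteration}\label{sec:KM}

\begin{theorem}\label{thm:rate}
If the iteration \eqref{KM} has diameter at most $\Delta$ and $S_n>0$, then
$$d_T(x_n,f(x_n))\le\log\Big(1+\frac{e^\Delta-1}{\sqrt{\pi S_n}}\Big)\le\frac{e^\Delta-1}{\sqrt{\pi S_n}}.$$
\end{theorem}

\begin{proof}
We run the recursion of \cite{CSV14} for $w=e^{d_T}-1$ in place of the metric. By \eqref{dT}, $1+w(x,y)$ is the supremum of the functions $\phi(x)/\phi(y)$ and $\phi(y)/\phi(x)$. Each of these is convex in $x$ and convex in $y$, so $w$ is convex in each variable separately. Since $w(x_m,x_m)=0$, \eqref{average} gives
$$w(x_m,x_n)\le\sum_{k=m+1}^n\pi_k^nw(x_m,y_k)\le\sum_{j=0}^m\sum_{k=m+1}^n\pi_j^m\pi_k^nw(y_j,y_k).$$
Here $w(y_0,y_k)\le e^\Delta-1$, and $w(y_j,y_k)\le w(x_{j-1},x_{k-1})$ for $j\ge1$. Induction on $n$ yields $w(x_m,x_n)\le(e^\Delta-1)c_{m,n}$. Therefore
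$$w(x_n,f(x_n))\le\sum_{j=0}^n\pi_j^nw(y_j,y_{n+1})\le(e^\Delta-1)\sum_{j=0}^n\pi_j^nc_{j-1,n},$$
and Proposition \ref{prop:CSV} applies.
\end{proof}

By Lemma \ref{lem:demi}, the next theorem contains \cite[Theorem 3.1]{Lins23}.

\begin{theorem}\label{thm:convergence}
Suppose that $S_n\to\infty$.
\begin{enumerate}[(a)]
\item Let $\Fix(f)\ne\varnothing$. The iterates \eqref{KM} converge to fixed points, uniformly for $x_0$ in bounded sets, if and only if $\dist(z_n,\Fix(f))\to0$ for every approximate fixed point sequence $(z_n)$.
\item Let $f$ be demicompact, and suppose that $(x_n)$ is bounded for one starting point. Then $\Fix(f)\neq\varnothing$, and the iterates converge to fixed points uniformly for $x_0$ in bounded sets.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Fix $p\in\Fix(f)$ and $R>0$. Let $\epsilon_n$ be the supremum of $\dist(x_n,\Fix(f))$ over $x_0\in\ball_R(p)$. These iterates stay in $\ball_R(p)$, and their residuals tend to zero uniformly by Theorem \ref{thm:rate}. So the stated condition implies $\epsilon_n\to0$. Distances to fixed points do not increase along the iteration, hence $d_T(x_n,x_{n'})\le2\epsilon_n$ for $n'\ge n$. Uniform convergence follows from completeness, and the limits lie in the closed set $\Fix(f)$.

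Conversely, uniform convergence gives $\epsilon_n\to0$. Since $d_T(x_0,x_n)\le n\,d_T(x_0,f(x_0))$, we have $\dist(z,\Fix(f))\le n\,d_T(z,f(z))+\epsilon_n$ for all $z\in\ball_R(p)$ and all $n$. This implies the condition.

(b) By Theorem \ref{thm:rate} there is an approximate fixed point sequence. Demicompactness gives both a fixed point and the condition in (a).
\end{proof}

\begin{remark}
The hypothesis $S_n\to\infty$ is necessary. On the Lorentz cone $\{(t,z)\in\R\times\C:|z|\le t\}$, the iterates $(t_n,z_n)$ of the isometry $f(t,z)=(t,iz)$ satisfy $|z_n|^2=|z_0|^2\prod_{k\le n}(1-2\alpha_k(1-\alpha_k))$. If $S_n$ is bounded and $z_0\neq0$, they stay away from $\Fix(f)$.

Some condition on $f$ is needed too. On the positive cone of $\ell^\infty$, the only fixed point of $f(a_1,a_2,\ldots)=(1,a_1,a_2,\ldots)$ is $(1,1,\ldots)$. The iterates starting at $(2,2,\ldots)$ stay at distance $\log2$ from it.
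\end{remark}

We now show that the constant in Theorem \ref{thm:rate} is optimal.

\begin{theorem}\label{thm:sharp}
Let $\Delta>0$ and $\epsilon>0$. There exist step sizes in $\{\frac12,1\}$, an index $n$ with $S_n>0$, a nonexpansive map $f$ on some $\R^d_{>0}$, and a point $x_0$ at distance $\Delta/2$ from a fixed point of $f$, such that
$$d_T(x_n,f(x_n))\ge(1-\epsilon)\frac{e^\Delta-1}{\sqrt{\pi S_n}}.$$
\end{theorem}

The proof uses a lemma that adapts the construction of extremal maps in \cite[Section 2]{BrCo18}. Given the step sizes and a real sequence $v=(v_k)_{k\ge0}$, put $U_n(v)=\log\sum_{k=0}^n\pi_k^ne^{v_k}$. For a pseudometric $\delta$ on the positive integers, let $V_\delta$ be the set of sequences $v$ in $[0,\Delta]$ with $|v_j-v_k|\le\delta(j,k)$ for all $j,k\ge1$.

\begin{lemma}\label{lem:extremal}
For any step sizes and any $\Delta>0$, there is a pseudometric $\delta\le\Delta$ such that
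\begin{equation}\label{delta}
\delta(m+1,n+1)=\max_{v\in V_\delta}|U_m(v)-U_n(v)|\qquad(m,n\ge0).
\end{equation}
For each $N$, there are a nonexpansive map $f$ on some $\R^d_{>0}$ and a point $x_0$ at distance $\Delta/2$ from a fixed point of $f$, such that $d_T(x_m,x_n)=\delta(m+1,n+1)$ for all $m,n\le N$.
\end{lemma}

\begin{proof}
The pseudometrics bounded by $\Delta$ are closed under suprema, so they form a complete lattice. The right side of \eqref{delta} defines an order-preserving self-map of this lattice; the maximum exists because $V_\delta$ is compact in the product topology. The Knaster--Tarski theorem provides $\delta$.

Choose $v^1,\ldots,v^d\in V_\delta$ so as to include the zero sequence and a maximizer in \eqref{delta} for each pair $m,n\le N$. Let $y_k=(e^{v^i_k})_{i\le d}$, $x_n=\sum_k\pi_k^ny_k$ and $p=(e^{\Delta/2},\ldots,e^{\Delta/2})$. For $m,n\le N$,
$$d_T(y_{m+1},y_{n+1})\le\delta(m+1,n+1)=d_T(x_m,x_n),\qquad d_T(y_{n+1},p)\le\tfrac\Delta2=d_T(x_n,p).$$
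So $f(p)=p$ and $f(x_n)=y_{n+1}$ for $n\le N$ define a nonexpansive map on a finite set. In logarithmic coordinates $d_T$ is the supremum distance. Extending each coordinate as a $1$-Lipschitz real function therefore extends $f$ to a nonexpansive map on $\R^d_{>0}$. Its iterates begin with $x_0,\ldots,x_N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $K\ge1$ and $L=K+2$. Take $\alpha_n=\frac12$ when $n$ is a positive multiple of $L$. Call all other indices $n\ge0$ \emph{plain}, and take $\alpha_n=1$ for them. Extend the pseudometric of Lemma \ref{lem:extremal} by setting $\delta(0,k)=\Delta$ for $k\ge1$, and put $W=(e^\delta-1)/(e^\Delta-1)$.

If $m$ is plain, then $U_m(v)=v_m$. Testing \eqref{delta} with $v_k=\delta(m,k)$ gives
\begin{equation}\label{moves}
W(m+1,n+1)\ge\begin{cases}W(m,n)&\text{if $n$ is plain},\\ \frac12W(m,n)+\frac12W(m,n-1)&\text{otherwise}.\end{cases}
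\end{equation}
Let $Q_i(\ell)=W(iL+1,iL+1+\ell)$. Then $Q_i(0)=0$, and $Q_0(\ell)\ge W(0,\ell)=1$ for $1\le\ell\le K+1$. Now let $a=iL$ with $i\ge1$, and let $1\le\ell\le K$. By \eqref{moves} and the symmetry of $W$,
$$Q_i(\ell)\ge\tfrac12W(a,a+\ell)+\tfrac12W(a-1,a+\ell).$$
All indices within distance $K+1$ of $a$, other than $a$, are plain. So for $r\in\{\ell,\ell+1\}$, repeated use of \eqref{moves} gives
\begin{align*}
W(a+\ell-r,a+\ell)&\ge W(a+1-r,a+1)\\
&\ge\tfrac12W(a-r,a)+\tfrac12W(a-r,a-1)\ge\tfrac12Q_{i-1}(r)+\tfrac12Q_{i-1}(r-1).
\end{align*}
Thus $Q_i(\ell)\ge\frac14Q_{i-1}(\ell-1)+\frac12Q_{i-1}(\ell)+\frac14Q_{i-1}(\ell+1)$.

Let $Z_i$ be the random walk from $0$ whose steps $-1,0,1$ have probabilities $\frac14,\frac12,\frac14$. The numbers $\Prob(-\ell<Z_i\le\ell)$ satisfy the same relations with equality, so they are lower bounds for $Q_i(\ell)$ when $i+\ell\le K+1$. In particular,
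$$Q_K(1)\ge\Prob(Z_K\in\{0,1\})=4^{-K}\binom{2K+1}{K}\sim\frac2{\sqrt{\pi K}}.$$
Take $n=KL$, and use Lemma \ref{lem:extremal} with $N=n+1$. Then $S_n=K/4$ and $f(x_n)=x_{n+1}$, so the residual equals $\log(1+(e^\Delta-1)Q_K(1))$. Any sufficiently large $K$ gives the result.
\end{proof}

\section{Constant step sizes}\label{sec:constant}

In this section $\alpha_n=\alpha\in(0,1)$ for all $n\ge1$, and $\beta=1-\alpha$. Let $R_n(\alpha,\Delta)$ be the supremum of $d_T(x_n,f(x_n))$ over all cones, all nonexpansive maps and all iterations of diameter at most $\Delta$. Define
$$\theta(\alpha)=2-\alpha-\frac{\alpha^2}{\beta}\sum_{i,j\ge1}(\beta^i+\beta^j-1)_+.$$
The sum has finitely many nonzero terms, and it has none when $\alpha\ge\frac12$.

\begin{theorem}\label{thm:constant}
Let $0<\alpha<1$ and $\Delta>0$.
\begin{enumerate}[(a)]
\item If $n\alpha\beta\ge16\Delta^2$, then $R_n(\alpha,\Delta)\le4\Delta/\sqrt{n\alpha\beta}$.
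\item As $n\to\infty$,
$$R_n(\alpha,\Delta)\sim\frac{\Delta}{\sqrt{\pi\,\theta(\alpha)\,n\alpha\beta}}.$$
The same holds if the supremum is restricted to maps on the cones $\R^d_{\ge0}$, $d\ge1$, that have a fixed point at distance $\Delta/2$ from $x_0$.
\end{enumerate}
\end{theorem}

We will estimate the step $d_T(x_n,x_{n+1})$, which is nonincreasing in $n$. We have $\phi(x_{n+1})/\phi(x_n)=\beta+\alpha\phi(f(x_n))/\phi(x_n)$ and $(\beta+\alpha e^r)(\beta+\alpha e^{-r})\ge1$. Hence the step and the residual $r=d_T(x_n,f(x_n))$ are related by
\begin{equation}\label{step}
-\log(\beta+\alpha e^{-r})\le d_T(x_n,x_{n+1})\le\log(\beta+\alpha e^r).
\end{equation}
Both bounds are asymptotic to $\alpha r$ as $r\to0$.

The proof of the theorem needs two lemmas. They let us compare distances between iterates with concave barriers, in the spirit of modulus of continuity estimates for parabolic equations \cite{AnCl09}.

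\begin{lemma}\label{lem:barrier}
Let $\lambda\ge0$ and $\eta,\rho>0$ with $\beta e^{\lambda+\rho}<1$. Suppose that $d_T(x_m,y_n)\le\lambda(n-m)+\eta$ for all $0\le m<n$. Then
$$d_T(x_N,x_{N+1})\le\lambda+\rho\qquad\text{whenever}\qquad N\ge\frac{2\eta^2(e^{\lambda+\rho}-\beta)}{\beta\rho^2}.$$
\end{lemma}

\begin{proof}
Since $d_T(x_N,x_{N+1})\le d_T(x_N,y_{N+1})\le\lambda+\eta$, we may assume $\rho<\eta$. Put
$$L=\lfloor2\eta/\rho\rfloor,\quad p_\ell=\lambda+\rho\,\frac{L+1-\ell}{L},\quad H_\ell=p_1+\cdots+p_\ell,\quad a_m=\eta\Big(1-\frac mN\Big).$$
Then $H_\ell\ge\lambda\ell$ for $\ell\le L$, and $H_L\ge\lambda L+\eta$.

Given $\phi$ and a sign $s=\pm1$, let $u_n=s\log\phi(x_n)$ and $v_n=s\log\phi(y_n)$. Then $u_n=\mu(u_{n-1},v_n)$, where $\mu(a,b)=s\log(\beta e^{sa}+\alpha e^{sb})$. The function $\mu$ increases in both variables, and $\mu(a+c,b+c)=\mu(a,b)+c$. On $[0,\lambda+\rho]$, the function $\Phi(p)=s\log((1-\beta e^{-sp})/\alpha)$ satisfies
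$$\mu(-p,\Phi(p))=0,\qquad\Phi(0)=0,\qquad\Phi'(p)=\frac\beta{e^{sp}-\beta}\ge\frac\beta{e^{\lambda+\rho}-\beta}.$$
By the choice of $N$, it follows that $\Phi(p_\ell)-\Phi(p_{\ell+1})\ge\eta/N$ for $1\le\ell<L$.

We claim that for $0\le m\le N$, $1\le\ell\le L$, $n=m+\ell$, and all $\phi$ and $s$,
\begin{align}
v_n&\le u_m+H_\ell+a_m+\Phi(p_\ell),\label{vbound}\\
u_n&\le u_m+H_\ell+a_m.\label{ubound}
\end{align}
For fixed $m$, \eqref{ubound} follows from \eqref{vbound} by induction on $\ell$. Indeed it is trivial for $\ell=0$, and
$$u_n=\mu(u_{n-1},v_n)\le u_m+H_\ell+a_m+\mu(-p_\ell,\Phi(p_\ell)).$$
We prove \eqref{vbound} by induction on $m$. If $m=0$ or $\ell=L$, it follows from the hypothesis. Otherwise, put $b=v_n-H_\ell-a_{m-1}-\Phi(p_{\ell+1})$. By \eqref{vbound} for $(m-1,\ell+1)$, we have $u_{m-1}\ge b-p_{\ell+1}$. By \eqref{ubound} for $(m-1,\ell)$ and all $\phi$ and $s$,
$$d_T(y_m,y_n)\le d_T(x_{m-1},x_{n-1})\le H_\ell+a_{m-1},$$
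so $v_m\ge b+\Phi(p_{\ell+1})$. Hence $u_m=\mu(u_{m-1},v_m)\ge b$. This gives \eqref{vbound}, because $a_{m-1}+\Phi(p_{\ell+1})\le a_m+\Phi(p_\ell)$.

The lemma is the case $m=N$, $\ell=1$ of \eqref{ubound}.
\end{proof}

Let $G$ be a random variable with $\Prob(G=i)=\alpha\beta^{i-1}$ for $i\ge1$. A \emph{coupling} is a pair $(G,G')$ of random variables that both have this law. Every coupling satisfies $\Prob(G>i,G'>j)\ge(\beta^i+\beta^j-1)_+$. Equality holds for the antithetic coupling, which evaluates the quantile function at $T$ and $1-T$ with $T$ uniform on $(0,1)$. Summing over $i,j\ge1$ and using $\E(G-1)^2=\beta(1+\beta)/\alpha^2$, we see that the largest value of $\E(G-G')^2$ is
$$\sigma^2=2\beta\,\theta(\alpha)/\alpha^2.$$
Comparison with the independent coupling shows that $\theta(\alpha)\ge1$. The use of optimal couplings of the weights $\pi^n_k$ comes from \cite{BrCo18}.

For a parameter $\nu>0$ and $j,k\in\Z$, define
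$$h(z)=\Delta\operatorname{erf}\Big(z\sqrt{\tfrac2{\alpha\nu}}\Big),\qquad t_j=\sqrt{j_+},\qquad\Gamma(j,k)=h(|t_k-t_j|).$$
Since $h(0)=0$ and $h$ is concave and increasing on $[0,\infty)$, $\Gamma$ is a pseudometric bounded by $\Delta$. Note that
\begin{equation}\label{hprime}
\frac{h'(0)}{2\alpha}=\frac\Delta{\sqrt{\pi\theta(\alpha)\alpha\beta}}\qquad\text{when }\nu=\sigma^2.
\end{equation}
For $v:\Z\to[0,\Delta]$ and $1\le j<k$, put
$$Y=v_{k-G}-v_{j-G},\qquad\Lin=\E Y,\qquad\Non=\log\E e^{v_{k-G}}-\log\E e^{v_{j-G}}.$$
Part (b) of the next lemma says that the nonlinear effects at $j$ and at $k$ nearly cancel. This is where it matters that the step size is constant.

\begin{lemma}\label{lem:taylor}
Let $\eta,A>0$, and let $1\le j<k$ with $z=t_k-t_j\ge\eta$. The following hold with implied constants that depend only on $\alpha,\Delta,\nu,\eta,A$.
\begin{enumerate}[(a)]
\item For every coupling,
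$$\E\,\Gamma(j-G,k-G')=\Gamma(j,k)+\frac{|h''(z)|}{8j}\big(\nu-\E(G-G')^2\big)+O(j^{-3/2}).$$
Moreover, $\E|\Gamma(j-G,k-G)-\Gamma(j,k)|=O(1/j)$.
\item If $|v_i-v_{i'}|\le A|t_i-t_{i'}|$ for all $i,i'$, then for all $b\in\R$ and $s=\pm1$,
$$|\Non-\Lin|=O\Big(j^{-1/4}\big[\E(sY-b)_++(b-s\Lin)_+\big]+j^{-2}\Big).$$
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For all $i\ge0$ we have $|t_{j-i}-t_j|\le i/\sqrt j$ and $|t_{j-i}-t_j+i/(2\sqrt j)|\le i^2j^{-3/2}$, and likewise with $k$ in place of $j$. Also $k^{-1/2}=j^{-1/2}-z/j+O(z^2j^{-3/2})$. So $\zeta=t_{k-G'}-t_{j-G}-z$ satisfies $|\zeta|\le(G+G')/\sqrt j$ and
$$\zeta=\frac{G-G'}{2\sqrt j}+\frac{zG'}{2j}+O\big((1+z^2)(G+G')^2j^{-3/2}\big).$$
Hence $\E|\zeta|^3=O(j^{-3/2})$. Up to errors $O((1+z^2)j^{-3/2})$, we also have $\E\zeta=z/(2\alpha j)$ and $\E\zeta^2=\E(G-G')^2/(4j)$.

The functions $h$ and $h'''$ are bounded, and $z+\zeta<0$ only if $|\zeta|>\eta$. Therefore
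$$h(|z+\zeta|)=h(z)+h'(z)\zeta+\tfrac12h''(z)\zeta^2+O(|\zeta|^3).$$
Now take expectations. The first formula follows because $4zh'(z)/\alpha=-\nu h''(z)$ and $(1+z^2)(|h'(z)|+|h''(z)|)$ is bounded. For the second, take $G'=G$, and note that $\Gamma(j-G,k-G)\ge\Gamma(j,k)$ outside the event $G>j$, which has probability $\beta^j$.

(b) For $0\le r\le1$, let $F_r=(1-r)v_{j-G}+rv_{k-G}$ and $\omega_r=e^{F_r}/\E e^{F_r}$. Differentiating $\log\E e^{F_r}$ in $r$ gives
$$\Non-\Lin=\int_0^1\E\big[(Y-\Lin)(\omega_r-1)\big]\,dr.$$
The variable $F_r$ lies in $[0,\Delta]$ and is within $AG/\sqrt j$ of a constant, so $|\omega_r-1|=O(G/\sqrt j)$. Splitting according to whether $G\le j^{1/4}$, we obtain $|\Non-\Lin|=O(j^{-1/4}\E|Y-\Lin|+j^{-2})$. Finally,
\[\E|Y-\Lin|=2\E(sY-s\Lin)_+\le2\E(sY-b)_++2(b-s\Lin)_+.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:constant}]
(a) Let $\epsilon=4\Delta/\sqrt{n\alpha\beta}\le1$ and $\rho=-\log(\beta+\alpha e^{-\epsilon})$. Then $\beta e^\rho<1$, $\rho\ge(1-e^{-1})\alpha\epsilon$, and $e^\rho-\beta\le e\alpha$. Since $2e/(1-e^{-1})^2<16$, Lemma \ref{lem:barrier} applies with $\lambda=0$, $\eta=\Delta$ and $N=n$. By \eqref{step}, the residual is at most $\epsilon$.

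\smallskip
(b) \emph{Upper bound.} Fix $0<\nu<\sigma^2$ and $0<\epsilon<1$. Consider any iteration of diameter at most $\Delta$; none of the constants below depends on this choice. Put $y_i=x_0$ for $i\le0$, so that $x_{k-1}=\E y_{k-G}$ for $k\ge1$. Write $D(j,k)=d_T(y_j,y_k)$. Theorem \ref{thm:rate} gives $D(i,i+1)\le d_T(x_{i-1},x_i)=O(i^{-1/2})$. Hence $D(j,k)\le A|t_j-t_k|$ for some $A=A(\alpha,\Delta)$.

Let $\eta=\epsilon/A$, and choose $z^*>\eta$ with $h(z^*)\ge\Delta-\epsilon$. Let $(G,G')$ be the antithetic coupling. By Lemma \ref{lem:taylor}(a), there is $c>0$ such that
\begin{equation}\label{strict}
\E\,\Gamma(j-G,k-G')\le\Gamma(j,k)-2c/j\qquad\text{if $\eta\le t_k-t_j\le z^*$ and $j$ is large.}
\end{equation}
For a positive integer $J$, define the nonincreasing sequence
$$a_i=\epsilon+\Delta\big(J/\max\{i,J\}\big)^{q},\qquad q=c\alpha/(4\Delta).$$
For $0\le i\le k/2$ we have $a_{k-i}-a_k\le2\Delta qi/k$. So for large $k$, independently of $J$,
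\begin{equation}\label{drift}
\E(a_{k-G}-a_k)\le c/(2k)+\Delta\,\Prob(G>k/2)\le c/k.
\end{equation}
We claim that if $J$ is large enough, then
\begin{equation}\label{comparison}
D(j,k)\le\Gamma(j,k)+a_k\qquad\text{for all }j\le k.
\end{equation}
We use induction on $k$. The claim is clear if $k\le J$, if $t_k-t_j\le\eta$, or if $t_k-t_j\ge z^*$. In the remaining case $t_j\ge\sqrt J-z^*$, so $j$ is large. Since $(a_i)$ is nonincreasing, the induction hypothesis gives $D(i,i')\le\Gamma(i,i')+a_{i'}$ for all $i,i'<k$, in either order.

Let $v_i=\log\phi(y_i)$, where $\phi$ is scaled so that $v$ takes values in $[0,\Delta]$. Let $b=\Gamma(j,k)+a_k$ and $s=\pm1$. By \eqref{strict}, \eqref{drift} and the second estimate in Lemma \ref{lem:taylor}(a),
$$s\Lin\le\E D(j-G,k-G')\le b-c/j,\qquad\E(sY-b)_+=O(1/j).$$
Lemma \ref{lem:taylor}(b) now gives
$$s\Non-b\le-(b-s\Lin)\big(1-O(j^{-1/4})\big)+O(j^{-5/4}).$$
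The implied constants do not depend on $J$, so the right side is negative once $J$ is large. Therefore $D(j,k)\le d_T(x_{j-1},x_{k-1})=\sup_\phi|\Non|\le b$, which proves \eqref{comparison}.

For large $n$, put $N=\lceil\epsilon n\rceil$ and $n_0=n-N$. By Theorem \ref{thm:rate} and \eqref{comparison}, for $n_0\le m<k$,
$$d_T(x_m,y_k)\le d_T(x_m,f(x_m))+D(m+1,k)\le\frac{h'(0)}{2\sqrt{n_0}}(k-m)+3\epsilon.$$
Apply Lemma \ref{lem:barrier} to the iteration starting at $x_{n_0}$, with $\lambda=h'(0)/(2\sqrt{n_0})$, with $3\epsilon$ in place of $\eta$, and with $\rho=6\sqrt{\epsilon/(\beta n)}$. For large $n$ its hypotheses hold, and
$$\sqrt n\,d_T(x_n,x_{n+1})\le\tfrac12h'(0)\sqrt{n/n_0}+6\sqrt{\epsilon/\beta}.$$
Let $n\to\infty$, then $\epsilon\to0$, and then $\nu\to\sigma^2$. The upper bound follows from \eqref{step} and \eqref{hprime}.

\smallskip
\emph{Lower bound.} Take $\nu=\sigma^2$, fix $\epsilon>0$, and let $A=h'(0)$ and $\eta=\epsilon/A$. We first find a constant $\kappa$ with the following property. Whenever $1\le j<k$ and $t_k-t_j\ge\eta$, some $v:\Z\to[0,\Delta]$ is $1$-Lipschitz for $\Gamma$ and satisfies
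\begin{equation}\label{witness}
\Non\ge\Gamma(j,k)-\kappa k^{-5/4}.
\end{equation}
If $k>4j$, take $v_i=h((t_i-t_j)_+)$. Then
$$\Non\ge\E v_{k-G}\ge\Prob(G\le k/2)\,h(\sqrt k/5)=\Delta-O(k^{-2}).$$
If $k\le4j$, apply Kantorovich--Rubinstein duality to the finitely supported laws of $(j-G)_+$ and $(k-G)_+$. It gives a $1$-Lipschitz $v$ for which $\Lin$ is the minimum of $\E\,\Gamma(j-G,k-G')$ over all couplings. After adding a constant, $v$ takes values in $[0,\Delta]$. With $b=\Gamma(j,k)$, Lemma \ref{lem:taylor}(a) shows that $\Lin\ge b-O(j^{-3/2})$ and $\E(Y-b)_+=O(1/j)$. So \eqref{witness} follows from Lemma \ref{lem:taylor}(b).

Choose $J$ so large that $e_k=\epsilon+\kappa\sum_{J<i\le k}i^{-5/4}$ is at most $2\epsilon$ for all $k$. We claim that the pseudometric of Lemma \ref{lem:extremal} satisfies
\begin{equation}\label{lower}
\delta(j-J,k-J)\ge\Gamma(j,k)-e_k\qquad(J<j\le k).
\end{equation}
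Again we use induction on $k$. The claim is clear if $t_k-t_j\le\eta$. Otherwise take $v$ as in \eqref{witness}, and define $v'\in V_\delta$ by
$$v'_0=\log\E e^{v_{J+1-G}},\qquad v'_i=\min\Big\{\Delta,\ \min_{J<l<k}\big(v_l+\delta(l-J,i)\big)\Big\}\quad(i\ge1).$$
The induction hypothesis gives $v_{J+i}-e_{k-1}\le v'_i\le v_{J+i}$ for $1\le i<k-J$. Since the geometric law is memoryless, $\log\E e^{v_{l-G}}=U_{l-J-1}(v'_0,v_{J+1},v_{J+2},\ldots)$ for $l>J$. Hence
$$\delta(j-J,k-J)\ge U_{k-J-1}(v')-U_{j-J-1}(v')\ge\Non-e_{k-1}\ge\Gamma(j,k)-e_k,$$
which proves \eqref{lower}.

Finally, fix $z>0$, let $\ell=\lceil2z\sqrt n\rceil$, and take the map given by Lemma \ref{lem:extremal} with $N=n+\ell$. Since the steps are nonincreasing,
$$\ell\,d_T(x_n,x_{n+1})\ge d_T(x_n,x_{n+\ell})=\delta(n+1,n+\ell+1)\ge h(z)-2\epsilon-o(1).$$
By \eqref{step} and part (a), $\liminf_n\sqrt n\,R_n(\alpha,\Delta)\ge(h(z)-2\epsilon)/(2\alpha z)$. Let $\epsilon\to0$ and then $z\to0$, and use \eqref{hprime}.
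\end{proof}

\section{Bounded fixed point sets of nonexpansive maps}\label{sec:bounded}

If $f$ is condensing and order-preserving, then $\Fix(f)$ is nonempty and bounded exactly when $f(x)\gg x$ and $f(y)\ll y$ for some $x,y\in\inter{C}$ \cite[Theorem 4.1]{Lins23}. These two inequalities do not suffice for other maps. For example, $f(a,b)=(1/b,1/a)$ on $\R^2_{>0}$ satisfies both and fixes the whole curve $ab=1$. What is missing is a condition for each boundary ray of the cone. Fix $u\in\inter{C}$ and let $\Sigma=\{\xi\in C:M(\xi/u)=1\}$.

\begin{theorem}\label{thm:bounded}
Let $f:\inter{C}\to\inter{C}$ be nonexpansive and demicompact. The following are equivalent.
\begin{enumerate}[(a)]
\item $\Fix(f)$ is nonempty and bounded.
\item Some $x_*\in\inter{C}$ satisfies $f(x_*)\gg x_*$. In addition, there are a bounded set $W\subset\inter{C}$ and constants $c>1$ and $s>0$ such that for each $\xi\in\Sigma$, some $x\in W$ satisfies
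\begin{equation}\label{test}
f(x)+s\xi\ge cx\qquad\text{and}\qquad M(\xi/f(x))\ge cM(\xi/x).
\end{equation}
\end{enumerate}
If $X$ is finite dimensional, they are also equivalent to the following.
\begin{enumerate}[(a),start=3]
\item There are $x,y\in\inter{C}$ with $f(x)\gg x$ and $f(y)\ll y$, and for each nonzero $\xi\in\partial C$ there are $z\in\inter{C}$ and $s>0$ with
$$f(z)+s\xi\gg z\qquad\text{and}\qquad M(\xi/f(z))>M(\xi/z).$$
\end{enumerate}
\end{theorem}

We first show that under (a), approximate fixed points survive small perturbations of $f$.

\begin{lemma}\label{lem:stable}
Suppose that $f$ is demicompact and $\Fix(f)$ is nonempty and bounded. Then there are a closed ball $W$ with $f(W)\subseteq W$ and an integer $k\ge1$ with the following property. If $\tilde f:\inter{C}\to\inter{C}$ is nonexpansive and $d_T(\tilde f(x),f(x))\le1/k$ on $W$, then $\inf_{x\in W}d_T(x,\tilde f(x))=0$.
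\end{lemma}

\begin{proof}
Choose $p\in\Fix(f)$ and $R>2$ with $\Fix(f)\subseteq\ball_{R-2}(p)$. Let $W=\ball_R(p)$, $g=\frac12(\id+f)$ and $\tilde g=\frac12(\id+\tilde f)$. By Theorem \ref{thm:convergence}(b), $g^k(W)\subseteq\ball_{R-1}(p)$ for some $k$. We have $g(W)\subseteq W$, and $d_T(\tilde g(x),g(x))\le1/k$ on $W$ by \eqref{quasi}. Since $\tilde g$ is nonexpansive, induction gives $d_T(\tilde g^i(x),g^i(x))\le i/k$ for $x\in W$. So $\tilde g^k(W)\subseteq W$. The orbit of $p$ under $\tilde g$ is therefore bounded and visits $W$ infinitely often. Its residuals tend to zero by Theorem \ref{thm:rate}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounded}]
(a)$\Rightarrow$(b) and (a)$\Rightarrow$(c). Take $W$ and $k$ from Lemma \ref{lem:stable}. Applying the lemma to $e^{-1/k}f$ and $e^{1/k}f$ gives points with $f(x_*)\gg x_*$ and $f(y)\ll y$.

Choose $A$ with $W\subseteq[A^{-1}u,Au]$, and let $s=1/(Ak)$. Let $c>1$ be any number with $c^2\le e^{1/k}$ and $c^3-s/A\le1/c$. For $\xi\in\Sigma$ we have $s\xi\le f(x)/k$ on $W$, so the lemma applies to $\tilde f=c^{-2}(f+s\xi)$. Thus some $x\in W$ has $d_T(x,\tilde f(x))\le\log c$, that is,
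\begin{equation}\label{sandwich}
cx\le f(x)+s\xi\le c^3x.
\end{equation}
The right inequality and the bound $M(\xi/x)\ge1/A$ give
$$\frac1{M(\xi/f(x))}\le\frac{c^3}{M(\xi/x)}-s\le\frac{c^3-s/A}{M(\xi/x)}\le\frac1{cM(\xi/x)}.$$
This proves \eqref{test}, and hence both (b) and (c).

\smallskip
(c)$\Rightarrow$(b). For $\xi\in\inter{C}$, the two displayed inequalities in (c) hold with $z=y$ and $s$ large. So each $\xi\in\Sigma$ satisfies \eqref{test} strictly for some $x$, $s$ and $c>1$. The same choices work in a neighborhood of $\xi$. Cover the compact set $\Sigma$ by finitely many such neighborhoods, and take the largest $s$ and the smallest $c$.

\smallskip
(b)$\Rightarrow$(a). We may assume that $x_*\in W$ and $f(x_*)\ge cx_*$. Choose $A\ge1$ with $W\cup f(W)\subseteq[A^{-1}u,Au]$, and choose $R>0$ with $1+sA^2e^{-R}\le\sqrt c$. For $z\in\inter{C}$, write $P=M(z/u)$ and $Q=M(u/z)$, and let $x_z\in W$ satisfy \eqref{test} for $\xi=z/P$.

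We claim that if $z\notin\ball_R(u)$, then some $x\in W$ satisfies
\begin{equation}\label{repel}
d_T(f(x),z)\ge d_T(x,z)+\tfrac12\log c.
\end{equation}
Suppose first that $A^2P\le Q$. Then $M(z/x_*)\le AP\le Q/A\le M(x_*/z)$, so $d_T(x_*,z)=\log M(x_*/z)$ and $x=x_*$ works. Otherwise $P\ge A^{-2}e^R$. For $x=x_z$, \eqref{test} gives $cM(z/x)\le M(z/f(x))$ and $cM(x/z)\le M(f(x)/z)+s/P$. Hence $ce^{d_T(x,z)}\le(1+s/P)e^{d_T(f(x),z)}$, which implies \eqref{repel}.

Now let $\epsilon\ge0$ satisfy $1+\epsilon A<\sqrt c$. If $z=f(z)+\epsilon u$, then for all $x\in W$,
$$d_T(f(x),z)\le d_T(f(x),f(x)+\epsilon u)+d_T(x,z)<d_T(x,z)+\tfrac12\log c.$$
So $\Fix(f+\epsilon u)\subseteq\ball_R(u)$. In particular, $\Fix(f)$ is bounded. It remains to show that $f+\epsilon u$ has a fixed point when $\epsilon>0$. Letting $\epsilon\to0$ then produces an approximate fixed point sequence for $f$, and demicompactness gives a fixed point.

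We apply the continuation method for contractions \cite{Granas94} to $f_t=tf+\epsilon u$, $0\le t\le1$. Suppose that $f_t(z)=z$. Then $Q\le1/\epsilon$. If $P\ge A^2/\epsilon$, then $x=x_z$ satisfies $M(x/z)\le A/\epsilon\le P/A\le M(z/x)$, so $d_T(x,z)=\log M(z/x)$. Since $z\le f(z)+\epsilon u$,
$$cM(z/x)\le M(z/f(x))\le M(f(z)/f(x))+\epsilon A\le M(z/x)+\epsilon A,$$
and so $P\le\epsilon A^2/(c-1)$. Thus the fixed points of all the maps $f_t$ lie in one ball $\ball_{R'}(u)$.

Choose $b$ with $f(x)\le bu$ on $\ball_{R'+1}(u)$, and let $q=b/(b+\epsilon)$. The function $r\mapsto\log(te^r+\epsilon)$ has slope at most $q$ where $e^r\le b$. Using \eqref{dT} with $\phi(u)=1$, we see that each $f_t$ is $q$-Lipschitz on $\ball_{R'+1}(u)$ (compare \cite{LaLi12}), and that $d_T(f_t(x),f_{t'}(x))\le b|t-t'|/\epsilon$ there. Suppose that $f_t(z)=z$ and $|t-t'|\le(1-q)\epsilon/b$. Then $f_{t'}$ is a contraction of $\ball_1(z)$ into itself, so it has a fixed point. Since $f_0$ fixes $\epsilon u$, finitely many such steps give a fixed point of $f_1$.
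\end{proof}

\begin{remark}
On $\R^n_{\ge0}$, the condition for a vector $\xi$ with support $J$ holds at any $z$ such that $f(z)_j<z_j$ for $j\in J$ and $f(z)_j>z_j$ for $j\notin J$. These are the $2^n$ sign conditions that come from \cite{LLN18}. We note that \cite[Theorem 4.1]{Lins23} also treats order-preserving maps on regular cones with no compactness assumption. In infinite dimensions, Theorem \ref{thm:bounded} does not replace that case.
\end{remark}

\section{Application to maps on positive definite matrices}\label{sec:matrix}

Let $\mathcal P$ be the cone of positive semidefinite $n$-by-$n$ Hermitian matrices. On this cone, Theorem \ref{thm:bounded} requires one test matrix for each subspace of $\C^n$. We call a Hermitian matrix $H$ \emph{positive on} a subspace $E$ if $v^*Hv>0$ for all nonzero $v\in E$.

\begin{proposition}
A nonexpansive map $f:\inter{\mathcal P}\to\inter{\mathcal P}$ has a nonempty and bounded fixed point set if and only if for every subspace $E\subseteq\C^n$ there is $Z\in\inter{\mathcal P}$ such that $f(Z)-Z$ is positive on $E^\perp$ and $f(Z)^{-1}-Z^{-1}$ is positive on $E$.
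\end{proposition}

\begin{proof}
Assume the condition. The subspaces $\{0\}$ and $\C^n$ provide the points $x$ and $y$ in Theorem \ref{thm:bounded}(c). Let $\xi\in\mathcal P$ be nonzero with range $E$, and let $Z$ correspond to $E$. Since $f(Z)-Z$ is positive on $\ker\xi$, we have $f(Z)+s\xi\gg Z$ for large $s$. Since $M(\xi/Z)$ is the largest eigenvalue of $\xi^{1/2}Z^{-1}\xi^{1/2}$, we also have $M(\xi/f(Z))>M(\xi/Z)$. So Theorem \ref{thm:bounded} applies.

Conversely, let $\Fix(f)$ be nonempty and bounded. For $E=\{0\}$, take $Z=x_*$. Otherwise let $\xi$ be the orthogonal projection onto $E$, and use \eqref{sandwich} with $u=I$. For all $c>1$ near $1$, it gives $Z\le AI$ with $cZ\le f(Z)+s\xi\le c^3Z$, where $s$ and $A$ do not depend on $c$. The left inequality shows that $f(Z)-Z$ is positive on $E^\perp$. The right one gives
$$f(Z)^{-1}\ge(c^3Z-s\xi)^{-1}\ge c^{-3}Z^{-1}+sc^{-6}Z^{-1}\xi Z^{-1}.$$
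Let $v\in E$ be a unit vector, and put $a=v^*Z^{-1}v\ge1/A$. Since $\xi\ge vv^*$, we obtain $v^*f(Z)^{-1}v\ge(c^{-3}+sc^{-6}/A)\,a$. The factor in parentheses exceeds $1$ when $c$ is close enough to $1$.
\end{proof}

\end{document}
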